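\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm, enumerate}
\usepackage[colorlinks, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\Prob}{\mathbb P}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Distinguishing primitive characters of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Distinct irreducible characters of degree $n$ differ on at least a fraction $1/2n^2$ of a finite group, and Serre showed that this is optimal. Martin and Walji found the optimal fraction for primitive characters when $n\le 3$. We find it for $n=4$ and for almost all primes $n$, including $5,7,11,13$, and deduce that it does not tend to $0$. For arbitrary $n$, we show that primitivity improves Serre's bound by a power of $n$. For groups of odd order we determine the optimal exponent, which is $86/75$.
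\end{abstract}

\maketitle

\section{Introduction}

This paper concerns two questions about primitive characters, that is, irreducible characters which are not induced from a proper subgroup.

\begin{enumerate}
\item On how small a part of a finite group can two primitive characters of degree $n$ differ?
\item How does the answer behave as $n$ grows?
\end{enumerate}

Through the Chebotarev density theorem, these are also questions about the number of Euler factors needed to identify an Artin $L$-function. We first describe the results for groups.

\subsection{Distinguishing primitive characters}
For characters $\chi,\chi'$ of a finite group $G$, let $\delta(\chi,\chi')$ be the proportion of $g\in G$ with $\chi(g)\ne\chi'(g)$. If they are distinct and irreducible of degree $n$, then $\delta(\chi,\chi')\ge \frac1{2n^2}$. Serre showed that equality occurs for every $n$ (see \cite{Ra}), using induced characters. Let $d_n^\natural$ be the infimum of $\delta(\chi,\chi')$ over all $G$ and all distinct primitive $\chi,\chi'$ of degree $n$.

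Martin and Walji \cite{MW} introduced this quantity and proved
\[ d_1^\natural=\tfrac12,\qquad d_2^\natural=\tfrac14,\qquad d_3^\natural=\tfrac27 . \]
They also proved $d^\natural_{(q\pm1)/2}\le \frac2q$ for odd prime powers $q>3$, and suggested that $d_n^\natural\to0$. For $n\ge4$ we know of no earlier improvement on the lower bound $\frac1{2n^2}$.

Our first result extends their list of exact values. Let $D_p$ be the number of derangements of $p$ letters, and put
\[ e_p=\frac12\Bigl(1-\frac{D_p+p-1}{p!}\Bigr). \]

\begin{thm}\label{thm:exact}
We have $d_4^\natural=\frac18$. For every prime $p\ge5$ we have $d_p^\natural\ge\frac2{2p+1}$, and the following hold.
\begin{enumerate}
\item If at least one of $2p\pm1$ is a prime power, and $q$ is the largest such, then $d_p^\natural=\frac2q$.
\item If neither is, and $p$ is not of the form $\frac{r^k-1}{r-1}$ or $\frac{r^k+1}{r+1}$ with $r$ a prime power, then $d_p^\natural=e_p$.
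\end{enumerate}
\end{thm}

For instance $d_5^\natural=\frac2{11}$, $d_7^\natural=\frac2{13}$, $d_{11}^\natural=\frac2{23}$ and $d_{13}^\natural=\frac2{27}$, whereas $d_{47}^\natural=0.316\ldots$. By Brun's sieve, part (2) applies to a set of primes of relative density one. The only primes below $100$ left undetermined are $17$, $43$ and $73$. The suggestion of Martin and Walji thus fails, although it holds for most $n$.

\begin{cor}\label{cor:limsup}
We have $\limsup_{n\to\infty} d_n^\natural=\frac12(1-\frac1e)$. However, $d_n^\natural\to0$ along a set of integers of density one.
\end{cor}

Our second result applies in every degree.

\begin{thm}\label{thm:power}
There is an absolute constant $c>0$ such that $d_n^\natural\ge c\,n^{-2+c}$ for all $n$.
\end{thm}

All the exact values above satisfy $d_n^\natural\ge\frac1{2n}$, with equality for $n=1,2,4$. One might therefore expect this to be the primitive form of Serre's bound. It is not, even up to a constant.

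\begin{thm}\label{thm:odd}
If $|G|$ is odd and $\chi\ne\chi'$ are primitive characters of $G$ of degree $n$, then
\[ \delta(\chi,\chi')\ge\tfrac23\,n^{-86/75}. \]
The exponent is optimal: for each $\varepsilon>0$ there are such $G,\chi,\chi'$, with $n$ arbitrarily large, for which $\delta(\chi,\chi')\le n^{-86/75+\varepsilon}$.
\end{thm}

Consequently
\[ \frac{86}{75}\le\limsup_{n\to\infty}\frac{\log(1/d_n^\natural)}{\log n}<2 . \]
We have not determined this limit superior, and we do not compute the constant in Theorem \ref{thm:power}.

The argument of \cite{MW} enumerates minimal lifts of projective groups. In its place we factor the characters along a chief series and construct a random element on which they differ (Section \ref{sec:general}). This leads to questions about simple groups and about average dimensions of fixed spaces. Fixed spaces were earlier applied to primitive characters in \cite{IKMM} and \cite{GM}. The additional difficulty here is that our random element is far from uniform. We use the classification of finite simple groups through the results cited in the text.

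\subsection{Distinguishing $L$-functions}
As explained in \cite{MW}, the Chebotarev density theorem translates our bounds as follows.

\begin{cor}
Let $\rho,\rho'$ be primitive $n$-dimensional Artin representations of a number field, whose Frobenius traces agree on a set of primes of density $\kappa$. Then $\rho\simeq\rho'$ in each of the following cases:
\begin{enumerate}
\item $n=4$ and $\kappa>\frac78$;
\item $n\ge5$ is prime and $\kappa>\frac{2n-1}{2n+1}$;
\item $n$ is arbitrary and $\kappa>1-c\,n^{-2+c}$.
\end{enumerate}
\end{cor}

Ramakrishnan \cite{Ra} conjectured the threshold $1-\frac1{2n^2}$ for cuspidal automorphic representations of $\GL(n)$. Walji \cite{Wa} obtained the threshold $\frac34$ for non-dihedral representations of $\GL(2)$. The corollary indicates what analogues of the latter result might look like for larger $n$.

\section{Notation and Background}\label{sec:background}

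Groups are finite, and $T$ denotes a nonabelian simple group with universal cover $\tilde T$. The density of a subset is its relative size, and $\E$ denotes an average. The letters $c,C$ denote positive absolute constants, which may change between statements. We use Clifford theory as in \cite{Is}. In particular, a primitive character is homogeneous on every normal subgroup. Numerical facts about individual simple groups can be read from \cite{At}.

Let $\alpha(\chi)$ be the density of the set where $\chi\ne0$. Twisting by the two characters of $C_2$ on $G\times C_2$ shows that
\begin{equation}\label{eq:twist}
d_n^\natural\le\tfrac12\alpha(\chi)\qquad\text{for every primitive $\chi$ of degree $n$.}
\end{equation}
If $\ell\nmid\chi(1)$ is prime, then $\chi$ is nonzero on all $\ell$-elements, by reduction modulo a prime above $\ell$.

\subsection{Weil characters}
Let $V$ be a symplectic space over $\F_\ell$, with $\ell$ an odd prime, and let $E(V)$ be its Heisenberg group. The Weil character $\omega$ of $E(V)\rtimes\Sp(V)$ has degree $|V|^{1/2}$ and is irreducible on $E(V)$. It satisfies $|\omega(h)|^2=|C_V(h)|$ for $h\in\Sp(V)$. On $\Sp(V)$ it is the sum of the two characters $\frac12(\omega(h)\pm\omega(-h))$. See \cite{Ge}.

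\subsection{Primitive groups of prime degree}\label{sec:list}
Let $p\ge5$ be prime and let $G\subset\GL_p(\C)$ be primitive with center $Z$. Every normal subgroup of $G$ is scalar or irreducible. Let $N/Z$ be the socle of $G/Z$. By \cite{DZ} (see also \cite{MZ}), there are two possibilities. In the \emph{affine} case, $N/Z\simeq C_p^2$ and $G/N$ is an irreducible subgroup of $\SL(2,p)$. Otherwise $N=T\times Z$ and $G/Z\subset\Aut(T)$, where $T$ is one of the following:
\begin{enumerate}[(A)]
\item $A_{p+1}$, with its standard character up to automorphisms;
\item $\PSL(2,p)$, with its Steinberg character;
\item $\PSL(2,r)$, where $r=2p\pm1$, or where $r=p\pm1\ge8$ is a power of $2$;
\item $\PSp(2k,r)$, where $k\ge2$ and $r^k=2p\pm1$;
\item $\SL(k,r)$, where $k$ is an odd prime, $r\ge3$ and $p=\frac{r^k-1}{r-1}$;
\item $\SU(k,r)$, where $k$ is an odd prime and $p=\frac{r^k+1}{r+1}$;
\item $\Sp(6,2)$ for $p=7$; $M_{12}$ for $p=11$; $M_{24}$, $Co_2$ or $Co_3$ for $p=23$.
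\end{enumerate}
In (D)--(F), the characters of degree $p$ are Weil characters \cite{TZ}.

\subsection{Results on simple groups}
We will use the following theorems.
\begin{enumerate}[(S1)]
\item \cite[Thm.~A]{LT} If $H$ is quasisimple of Lie type and $\phi$ is an irreducible character of $H$, then $|\phi(x)|\le\phi(1)^{1-c\log|x^H|/\log|H|}$ for all $x\in H$.
\item \cite{LaS} Fix $0<a<1$. If $x\in S_k$ has at most $k^a$ cycles and $\zeta$ is an irreducible character of $S_k$, then $|\zeta(x)|\le\zeta(1)^{a+o(1)}$, uniformly as $k\to\infty$.
\item \cite{LiS} If $S$ is a normal subset of $T$ with $|S|>1$, then $S^b=T$ for all $b\ge C\log|T|/\log|S|$.
\item \cite[Thm.~1.1]{GM} If $N\lhd G$ has no trivial composition factor on a $G$-module $W$, then the average of $\dim C_W(g)$ over any coset of $N$ is at most $\frac12\dim W$.
\end{enumerate}

\section{General Methods}\label{sec:general}

\subsection{Characters on cosets}
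Let $X=T\tau$ be a coset of $T$ in $\Aut(T)$. Let $\phi$ be a $\tau$-invariant irreducible character of $\tilde T$, afforded by a unitary representation $\sigma$. Choose a unitary matrix $A$ with $A\sigma(x)A^{-1}=\sigma(\tau(x))$, and put $\phi_X(x)=\tr(\sigma(x)A)$. Up to a factor of modulus one, this is the value at $x\tau$ of an extension of $\phi$. By Schur orthogonality, the functions $\phi_X$ are orthonormal.

Suppose $m=\phi(1)>1$ and $a\ne0$. We call $F=a\phi_X$ a \emph{one-term function} of degree $m$. We call $F=a\phi_X+b\phi'_X$ a \emph{two-term function} of degree $m$ if $\phi'\ne\phi$ has the same central character as $\phi$ and $\phi'(1)\le m$. In either case the support $Y(F)=\{x\tau:F(x)\ne0\}$ is a nonempty union of $T$-classes in $X$. Write $y(F)$ for its density.

When convenient we scale $F$ so that $\E|F|^2=1$. Then $|F|^2\le|\phi_X|^2+|\phi'_X|^2$. Put $\mu(\phi)=\E|\phi|^4$.

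\begin{lemma}\label{lem:moment}
A one-term function has $y(F)^{-1}\le\mu(\phi)$. A two-term function has
\[ y(F)^{-1}\le\E(|\phi|^2+|\phi'|^2)^2\le4\max(\mu(\phi),\mu(\phi')). \]
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, $1\le y(F)\,\E|F|^4$. The function $(|\phi_X|^2+|\phi'_X|^2)^2$ is the restriction to $X$ of a character of $\langle T,\tau\rangle$. Its average is the trace of $\tau$ on the space of $T$-invariants, which is at most the dimension of that space. The same applies to $|\phi_X|^4$.
\end{proof}

\subsection{Factoring along a chief series}\label{sec:factor}
Let $\chi\ne\chi'$ be primitive characters of $G$ of degree $n$. Take $N\lhd G$ maximal such that $\chi|_N=\chi'|_N$. Take a chief series $1=N_0<\dots<N_u=G$ with $N_{j-1}=N$, and call the groups $M_i=N_i/N_{i-1}$ its \emph{layers}. If possible, choose $M_j$ not to be an abelian direct factor of $G/N$. If this is impossible, then $G/N$ is abelian, so $\chi'=\lambda\chi$ for a linear character $\lambda$ of $G/N$, and maximality gives $\ker\lambda=N$.

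The irreducible constituent of $\chi|_{N_i}$ is $G$-invariant. So its representation extends to a unitary projective representation $R_i$ of $G$ with $R_i(xg)=R_i(x)R_i(g)$ and $R_i(gx)=R_i(g)R_i(x)$ for $x\in N_i$ \cite[Ch.~11]{Is}. By Schur's lemma, $R_i\simeq R_{i-1}\otimes P_i$, where $P_i$ is a projective representation of $G/N_{i-1}$ which is irreducible on $M_i$. Let $\phi_i$ be its trace and $n_i$ its degree. Taking $R_0=1$, we get
\[ \chi=\prod\phi_i,\qquad n=\prod n_i . \]
Factor $\chi'$ likewise, with $R_i'=R_i$ for $i<j$. Then $P_j$ and $P_j'$ have the same factor set on $N_j\times G$, and they are inequivalent on $M_j$. By symmetry we assume $n_j\ge n_j'$.

Suppose $M_i$ is abelian. Commutators of the matrices $P_i(x)$ define a $G$-invariant alternating pairing on $M_i$. Either it is trivial and $n_i=1$, or it is nondegenerate and $n_i^2=|M_i|$. In the latter case we call the layer \emph{symplectic}. The $P_i(x)$ with $x\in M_i$ then form a basis of the matrix algebra. Taking the trace of conjugation by $P_i(g)$ gives
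\begin{equation}\label{eq:sympl}
|\phi_i(g)|^2\le|C_{M_i}(g)|,
\end{equation}
while $|\phi_i|^2$ has average $1$ on every coset of $M_i$.

A symplectic layer has only one irreducible representation with its factor set. Hence, if $M_j$ is abelian, then $n_j=n'_j=1$, and $\phi'_j/\phi_j$ is a nontrivial linear character of $M_j$. It is $G$-invariant by Gallagher's theorem, so $M_j$ is central of prime order. If $M_j$ is nonabelian, then it is perfect, so $n_j>1$.

\subsection{A random element}\label{sec:random}
For $i\ne j$, say that $g$ is \emph{allowed at level $i$} if $\phi_i(g)\ne0$. Say that it is allowed at level $j$ if $\prod_{i\ge j}\phi_i(g)\ne\prod_{i\ge j}\phi_i'(g)$. The condition at level $i$ depends only on $gN_{i-1}$, and an element allowed at all levels has $\chi(g)\ne\chi'(g)$.

We choose such a $g$ at random by choosing $gN_{i-1}$ inside $gN_i$ for $i=u,\dots,1$. If $M_i$ is abelian or $n_i=1$, we choose uniformly among the allowed cosets.

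Otherwise $M_i=T^s$, and $P_i$ lifts to a representation $\sigma_1\otimes\dots\otimes\sigma_s$ of $\tilde T^s$, whose factors have a common degree $m>1$. Write the elements of the given coset as $xg_0$ with $x\in T^s$. Up to a nonzero scalar, $\phi_i(xg_0)$ is a product with one factor for each cycle of $g_0$ on the coordinates. For a cycle $(1\,2\dots l)$, suitably ordered, this factor is
\[ \tr\bigl(\sigma_1(x_1)B_1\cdots\sigma_l(x_l)B_l\bigr) \]
with invertible intertwiners $B_t$. It is a one-term function of each variable when the others are fixed.

Mark one coordinate in each cycle. Choose the unmarked coordinates uniformly, and then choose each marked coordinate uniformly subject to its factor being nonzero. When $i=j$ we make one change. We mark a \emph{distinguished} coordinate $t$ with $\sigma_t\not\simeq\sigma'_t$ and choose it last, subject to the condition at level $j$. That condition is the nonvanishing of a two-term function of degree $m$.

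Let $a_i$ be the product of the densities of the sets from which the choices at level $i$ were made, and put $w_i=\exp\E\log a_i$. An outcome $g$ has probability $(|G|\prod a_i)^{-1}$. So Jensen's inequality gives
\begin{equation}\label{eq:main}
\delta(\chi,\chi')\ge\E\prod a_i\ge\prod w_i .
\end{equation}
If $n_i=1$, then $w_i=1$ for $i\ne j$, and $w_j\ge1-|M_j|^{-1}$ for $i=j$. For a $G$-module $W$, put $f(W)=\E\dim C_W(g)/\dim W$. For a symplectic layer, \eqref{eq:sympl} gives
\begin{equation}\label{eq:w}
w_i\ge n_i^{-2f(M_i)} .
\end{equation}

Given a nontrivial action of $G$, its \emph{first layer} is $M_i$, where $i$ is least such that $N_i$ acts nontrivially. It maps isomorphically onto a minimal normal subgroup of the image of $G$, and the action of $g$ is decided at level $i$.

\begin{lemma}\label{lem:abelian}
\begin{enumerate}
\item If $K\lhd G$ has prime index $\ell$, then $\Prob(g\in K)\le1/\ell$.
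\item If $W$ is an irreducible module whose first layer is central of odd order, then $f(W)\le\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $M_i$ be the first layer for $G/K$. Exactly one of the $\ell$ options at level $i$ lies in $K$. If $i\ne j$, all options are allowed. If $i=j$, then $M_j$ is a direct factor of $G/N$, so $\chi'=\lambda\chi$ with $\ker\lambda=N$. The only coset that can be forbidden is then $N$, which lies in $K$.

(2) The layer acts by scalars from the endomorphism field of $W$. So the fixed spaces of the options are eigenspaces of a single linear map, for distinct eigenvalues. At least two options are allowed.
\end{proof}

\section{Primitive degree 4 characters}

Here we prove that $d_4^\natural=\frac18$.

\subsection{An example}
Let $\tau$ be a faithful irreducible degree $2$ character of $\GL(2,3)$. On the group $\{(x,x')\in\GL(2,3)^2:\det x=\det x'\}$, put $\chi=\tau(x)\tau(x')$ and $\chi'=\chi\cdot\det x$. They differ exactly when $x$ and $x'$ both have order $8$, so $\delta(\chi,\chi')=\frac18$.

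They are primitive already on $\SL(2,3)^2$. Indeed, this group has no subgroup of index $2$. A subgroup of index $4$ contains one of the two factors, and so has no invariant line.

\subsection{Comparing characters}
Let $n=4$. By \eqref{eq:main}, it suffices to show that $w_i\ge1/n_i$ for $i\ne j$ and $w_j\ge1/(2n_j)$. This is clear for layers with $n_i=1$.

Let $M_i$ be symplectic, and let $M_k$ be the first layer acting on it. If $|M_i|=4$ then $|M_k|=3$, and if $|M_i|=16$ then $n_i=n$. In both cases $n_k=1$. Thus $f(M_i)\le\frac12$, by (S4) if $k\ne j$ and by Lemma \ref{lem:abelian}(2) if $k=j$. Now apply \eqref{eq:w}.

For nonabelian layers, it suffices to show that $y(F)\ge\frac1m$ for one-term functions and $y(F)\ge\frac1{2m}$ for two-term functions, where $m=2,4$. By Blichfeldt's classification \cite{Bl}, either $T=A_5$, or $m=4$ and $T$ is one of $\PSL(2,7)$, $A_6$, $A_7$, $\PSp(4,3)$. The only cosets $X\ne T$ that occur are the odd cosets of $S_5$ and $S_6$, with $m=4$.

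On $T$, a one-term function is nonzero at the elements of odd prime power order. Their density exceeds $\frac14$, and is $\frac34$ in $A_5$. On either odd coset, it is nonzero on a class of elements of order $6$, of density $\frac13$.

Now let $F=a\phi+b\phi'$ on $X=T$, with $\phi(1)=\phi'(1)$. For the five groups in the order listed, $\phi$ and $\phi'$ differ on the elements of order $5,7,3,7,9$ respectively. They agree and are nonzero on those of order $3,3,5,5,5$. According as $a+b=0$ or not, $Y(F)$ contains the first set or the second. These sets have density at least $\frac15$, and at least $\frac13$ in $A_5$.

In the remaining cases $m=4$, and either $T=A_5$ and $\phi'(1)\le3$, or $X=S_6\setminus A_6$. Each time, the character table shows two classes of density at least $\frac15$ on which $\phi_X$ and $\phi'_X$ are linearly independent. Hence $y(F)\ge\frac15$. This proves $d_4^\natural=\frac18$.

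\section{Primitive characters of prime degree}

Fix a prime $p\ge5$. Put $q=2p+1$ if this is a prime power, and $q=2p-1$ otherwise. Note that $q\ge11$ and $\frac3{10}\le e_p<\frac13$.

\subsection{The simple groups}

\begin{prop}\label{prop:prime}
The following hold for each $T$ in (A)--(G).
\begin{enumerate}[(I)]
\item Every one-term function formed from a degree $p$ character of $T$ has $y(F)\ge4/q$.
\item If $\phi\ne\phi'$ are irreducible characters of $T$ of degree $p$, then $\delta(\phi,\phi')\ge2/q$. Moreover $y(F)\ge2/q$ for every two-term function formed from them on a coset $X\ne T$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:moment}, both statements hold if $\mu(\phi)\le q/8$ for all $\phi$ of degree $p$.

(A) The standard character vanishes at the permutations with exactly one fixed point. The even derangements of $p$ letters outnumber the odd ones by $p-1$. So $y(F)=2e_p$ on $A_{p+1}$, and $y(F)>2e_p$ on the odd coset. The character is unique unless $p=5$, and for $A_6\simeq\PSL(2,9)$ we prove (II) under (C).

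(B) The character is unique, and its extension vanishes only on elements of order $p$. So $y(F)\ge1-\frac2p$.

(C) On $T$, the zeros of $\phi$ are the regular elements of one class of tori, which have density less than $\frac12$. By \cite[\S6]{MW}, $\delta(\phi,\phi')=\frac2r$ for $r$ odd and $\delta(\phi,\phi')\ge\frac4{15}$ for $r$ even.

Any other coset fixing $\phi$ contains a field automorphism $\tau$, with fixed field $\F_s$, say, where $s^2\le r$. By Shintani descent, the $\SL(2,r)$-classes in $\SL(2,r)\tau$ correspond to the classes of $\SL(2,s)$, with the same densities. Let $F$ be as in (I) or (II). If $r$ is even, then $F$ has average zero, so $Y(F)$ contains at least two classes. Hence $y(F)\ge\frac1{s+1}\ge\frac4q$.

Let $r$ be odd. An element of $\SL(2,r)\tau$ is symplectic over the prime field and fixes at most $s^2$ vectors of $\F_r^2$. The formula for Weil characters gives $|\phi_X|\le s$, so $y(F)\ge\frac1{2s^2}$. The two central classes of $\SL(2,s)$ each have density $\frac1{s^3-s}$, and the other classes have density at least $\frac1{2s}$. It follows that $y(F)\ge\frac1{2s}$ if $s\ge5$, and $y(F)\ge\frac1{12}$ if $s=3$. This proves (I) for $r\ge81$ and (II) for $r\ge25$.

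The only values of $r<81$ to consider are $9,25,27$. For $r=25$ (respectively $27$), the $2$-elements (respectively $3$-elements) fill at least a quarter of $X$, which gives (I). For $r=9$ we have $X=S_6\setminus A_6$, and (I) was proved in (A). On one class of elements of order $6$ we have $\phi_X\ne0=\phi'_X$, which gives (II).

(D) Let $\omega_\pm$ be the two halves of a Weil character, one of which is $\phi$. Let $\pi$ be the permutation character on vectors. Then
\[ |\omega_+(h)|^2+|\omega_-(h)|^2=\tfrac12(\pi(h)+\pi(-h)). \]
By Witt's theorem, there are $2r+2$ orbits on pairs of vectors, and four of them are stable under $(v,v')\mapsto(v,-v')$. So $\E(|\omega_+|^2+|\omega_-|^2)^2=r+3$. As $\mu(\omega_\pm)\ge2$ and $\E|\omega_+\omega_-|^2\ge1$, we get $\mu(\phi)\le r-1$.

This proves (I), and proves (II) unless $r^k=9$ or $25$. In those cases the two characters are Galois conjugate and are interchanged by the outer automorphism. They are irrational on the regular unipotent elements, which have density $2/r^2\ge2/q$.

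(E) Here $\phi$ is induced from a linear character of the stabilizer of a projective point, given by a nontrivial character of $\F_r^\times$. So $\mu(\phi)$ is at most the number of orbits on quadruples of points. There are $1$, $7$, $12$ and at most $r+4$ orbits with $1$, $2$, $3$ and $4$ distinct entries. Thus $\mu(\phi)\le r+24$. This suffices unless $k=3$ and $r\in\{3,5,8\}$.

(F) Let $\Delta\subset\F_{r^2}^\times$ have order $r+1$, so that the full unitary group is $T\times\Delta$. Put $d_z(x)=\dim\ker(x-z)$. The Weil characters are
\[ \zeta_\xi(x)=\frac{-1}{r+1}\sum_{z\in\Delta}\xi(z)(-r)^{d_z(x)}\qquad(\xi\in\widehat\Delta), \]
and those with $\xi\ne1$ have degree $p$. By Parseval's identity, $\sum_\xi|\zeta_\xi|^2$ is the permutation character on $\Delta$-orbits of vectors. If $k\ge5$, Witt's theorem shows that its mean square is $1+2r+r(r-1)+r^3$. Each of the $(r+1)^2$ terms $\E|\zeta_\xi\zeta_{\xi'}|^2$ is at least $1$, so
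\[ \E(|\phi|^2+|\phi'|^2)^2\le r^3-r+4 . \]
This is at most $q/4$, as required, unless $(k,r)=(5,2)$. In that case $\phi'=\bar\phi$, so $\mu(\phi)\le\frac{10}4\le\frac q8$.

Let $k=3$. Then $|\phi(x)|\le3$ if all $d_z(x)\le1$, and $|\phi(x)|\le r$ for the other $x\ne1$. The latter form one class with centralizer order $r^3(r+1)$, and $r$ classes with centralizer order $r(r+1)(r^2-1)$. Since $\E|\phi|^2=1$ and $p^4\le|T|$, we get $\mu(\phi)\le9+1+r+1$. This suffices unless $r\in\{3,4,7,9\}$.

We now treat the seven groups left over from (E) and (F). From the action of $\mathrm{Out}(T)$ on the characters of $\F_r^\times$ or $\Delta$, we see that no coset $X\ne T$ fixes two characters of degree $p$. For $\SU(3,4)$, no such coset fixes even one. An element of order $r^2-1$ has a single eigenvalue in $\F_r^\times$ or $\Delta$, which generates that group. So the degree $p$ characters take distinct nonzero values on it. Such elements have density $\varphi(r^2-1)/(2r^2-2)\ge\frac16$. This proves (II).

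For $r\ge7$, (I) follows from the bounds on $\mu(\phi)$. For $r\le5$ and $X=T$, it follows from the density $\frac16$ unless $T=\SU(3,3)$. Finally, the $2$-elements have density at least $\frac14$ in the outer cosets of $\SL(3,3)$ and $\SL(3,5)$, and at least $\frac5{16}>\frac4{13}$ in both cosets of $\SU(3,3)$.

(G) We have $\mu(\phi)=3$ for $\Sp(6,2)$ and $\mu(\phi)\le4$ otherwise, which gives (I). Only $M_{12}$ has two characters of degree $p$. The outer automorphism interchanges them, and they differ on the elements of order $8$, which have density $\frac14$.
\end{proof}

\subsection{Comparing characters}
The scalar case of the next lemma is the argument used in \cite[\S3.2]{MW}.

\begin{lemma}\label{lem:kernel}
Let $\chi,\chi'$ be primitive of degree $p$, with $\delta(\chi,\chi')<\frac12\min(\alpha(\chi),\alpha(\chi'))$. Then they have the same kernel $K$, and they agree on the center of $G/K$.
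\end{lemma}

\begin{proof}
Suppose some $z$ acts by different scalars in the two representations. Whenever $\chi(g)\ne0$, the characters then differ at $g$ or at $gz$, contrary to the hypothesis.

By symmetry, it remains to exclude the case that $\chi$ is irreducible on $\ker\chi'$. On a coset of this subgroup, $\chi'$ is a constant algebraic integer $b$, while $\chi$ has average $0$ and mean square $1$. If $b=0$, the characters differ wherever $\chi\ne0$. Otherwise, after a Galois conjugation, we may assume $|b|\ge1$. If $\chi=b$ on a proportion $v$ of the coset, then
\[ 4v|b|^2\le\E|\chi+b|^2=1+|b|^2, \]
so $v\le\frac12$. Hence $\delta(\chi,\chi')\ge\frac12\alpha(\chi)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact} for $p\ge5$]
In the affine case, $G/N$ is either $\SL(2,p)$ or a $p'$-group of order at least $3$. At most a third of its elements have eigenvalue $1$, and in the $p'$ case only the identity does. By \eqref{eq:sympl}, $\chi$ has no zeros on the other cosets of $N$. So $\alpha(\chi)\ge\frac23$. In cases (A)--(G), (I) gives $\alpha(\chi)\ge4/q$.

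To prove $\delta(\chi,\chi')\ge2/q$, we may thus assume by Lemma \ref{lem:kernel} that both characters are faithful and agree on $Z$. Suppose they agree on $N$. This is automatic in the affine case, where both vanish on $N\setminus Z$. Then $\chi'=\lambda\chi$ for a linear character $\lambda\ne1$ of $G/N$, and $\lambda\ne1$ on at least half of the cosets of $N$. In the affine case $G/N\ne\SL(2,p)$, as that group is perfect, so $\delta(\chi,\chi')\ge\frac12$. In the other cases we apply (I). If $\chi$ and $\chi'$ do not agree on $N$, then they differ on $T$, and we apply (II) on each coset of $T$.

Hence $d_p^\natural\ge2/q$. If $q$ is a prime power, then $\PSL(2,q)$ gives equality \cite{MW}.

Under the hypotheses of part (2), only the affine case and (A), (B) occur, and $T$ has a single character of degree $p$. The same argument now gives
\[ \delta(\chi,\chi')\ge\min\bigl(\tfrac13,\ e_p,\ \tfrac12-\tfrac1p\bigr)=e_p . \]
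For $n\ge4$, the standard character of $A_{n+1}$ is primitive, since no proper subgroup has index at most $n$. So \eqref{eq:twist} gives equality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:limsup}]
Applying \eqref{eq:twist} to $A_{n+1}$ gives $d_n^\natural\le\frac12(1-\frac1e)+o(1)$. Theorem \ref{thm:exact}(2) gives the reverse inequality for infinitely many $n$.

Next let $n=p_1\cdots p_s$ be a product of primes. Take a character of degree $p_i$ of $\SL(2,5)$, $A_5$ or $A_{p_i+1}$, according as $p_i=2$, $p_i=3$ or $p_i\ge5$. Each is primitive with $\alpha\le\frac34$. Their outer product is also primitive. Indeed, a primitive action on a system of blocks would either factor through one factor, making its character induced, or some factor would act regularly through its simple quotient, making its character vanish off the center. Neither happens. So $d_n^\natural\le\frac12(\frac34)^s$, and $s\to\infty$ on a set of density one.
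\end{proof}

\section{Primitive characters of arbitrary degree}

In this section we prove Theorem \ref{thm:power}.

\subsection{The simple groups}
We say that $A_k$ has rank $k$ and that a sporadic group has rank $0$. Let $k(T)$ be the class number of $T$. It bounds the number of $T$-classes in any coset $X$, and $k(T)=|T|^{o(1)}$ as the rank tends to infinity (see \cite{FG}). In bounded rank, every proper subgroup has index at least a fixed power of $|T|$. Separating large from bounded rank, we obtain the following.

\begin{lemma}\label{lem:count}
For each $\varepsilon>0$ there is $\varepsilon'>0$ such that, for all $T$ and $X$, at most $|T|^\varepsilon$ elements $x\in X$ have $|x^T|<|T|^{\varepsilon'}$.
\end{lemma}

\begin{prop}\label{prop:simple}
There is $c>0$ such that one-term functions of degree $m$ satisfy $y(F)\ge m^{-2+c}$, and two-term functions of degree $m$ satisfy $y(F)\ge c\,m^{-2+c}$. In both cases $|Y(F)|\ge|T|^c$.
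\end{prop}

\begin{proof}
We first show that $Y(F)\ne\{1\}$. Otherwise $X=T$, and $F$ is a multiple of a character induced from $Z(\tilde T)$. So only $e\le2$ irreducible characters have the given central character. By \cite[Thm.~A]{Hi} they have the same degree. Hence $|T|=em^2$, and their sum vanishes off the center. Now $T$ has a nontrivial cyclic Sylow subgroup $P$ \cite{KLST}, which has odd order and lifts to $\tilde T$. Thus $|P|$ divides $m$, and $|P|^2$ divides $|T|$, which is absurd.

So $Y(F)$ contains a nontrivial class. Since $|\phi_X|<m$ away from the identity automorphism, we also have $y(F)>m^{-2}$ for one-term functions. This settles any finite set of groups. As $m^2\le|T|$, it remains to prove that $y(F)\ge m^{-2+c}$ when $T$ is large. For one-term functions, omit $\phi'$ in what follows.

\medskip
{\bf Case I: $T=A_k$.} Let $B\subset S_k$ be the set of permutations with more than $k^{2/3}$ cycles. We show that $B$ contributes $o(1)$ to $\E|F|^2=1$.

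Let $\zeta$ be an irreducible character of $S_k$, or of a double cover, lying over $\phi$ or $\phi'$. Elements of $B$ have a repeated cycle length. So on $B$ the corresponding function $|\phi_X|$ or $|\phi'_X|$ is at most $|\zeta|$. Moreover, if $\zeta$ is a spin character, it vanishes on $B$ unless all cycle lengths are odd. (See \cite{HoH} for these facts and for Morris's rule.)

Let $b_l(x)$ count the $l$-cycles of $x$, and let $z$ be a fixed $l$-cycle. Then
\[ \E_{S_k}\bigl(l\,b_l|\zeta|^2\bigr)=\E_{x\in S_{k-l}}|\zeta(zx)|^2 . \]
For an ordinary character, the Murnaghan--Nakayama rule shows that the right side is the number of $l$-hooks of the partition. This is at most $\sqrt{2k}$, since these hooks have their corners in distinct rows and distinct columns.

For a spin character, restrict both averages to permutations with odd cycle lengths, by giving the others weight zero. Morris's rule writes $\zeta(zx)$ as a sum of at most $\sqrt{2k}$ spin characters, belonging to distinct strict partitions, with coefficients $\pm1$ or $\pm2$. These characters are orthogonal on such permutations, so the right side is at most $4\sqrt{2k}$.

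Summing over $l$, we see that $B$ contributes $O(k^{-2/3}\sqrt k\log k)=o(1)$. In particular $Y(F)$ contains a class outside $B$, and its centralizer has order at most $k^{k^{2/3}}$. If $m\ge k^{k^{2/3}}$, this gives $y(F)\ge1/m$. Otherwise $\phi$ and $\phi'$ are restrictions of ordinary characters of $S_k$, because spin and split characters have degree exponential in $k$. Then (S2) gives $|F|^2\le2m^{4/3+o(1)}$ outside $B$, so $y(F)\ge m^{-3/2}$ for large $k$.

\medskip
{\bf Case II: $T$ is of Lie type.} We claim that
\begin{equation}\label{eq:big}
|Y(F)|\ge|T|^{c_1}
\end{equation}
for an absolute constant $c_1>0$. Grant this for now. If $m^2\ge|T|^{1-c_1/2}$, then $y(F)\ge m^{-2}|T|^{c_1/2}\ge m^{-2+c_1}$. Otherwise, Lemma \ref{lem:count} with $\varepsilon=c_1/4$ and (S1) give
\[ \mu(\phi),\ \mu(\phi')\le m^4|T|^{c_1/4-1}+m^{2-c}\le m^{2-c_1/2}+m^{2-c}. \]
Since $m\to\infty$ with $|T|$, Lemma \ref{lem:moment} then finishes the proof.

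In bounded rank, \eqref{eq:big} holds because $Y(F)$ contains a nontrivial class. So let $\tilde T$ be classical, with natural module $U=\F_r^d$ and $d$ large. Then $|T|\ge r^{d^2/3}$. By Schur orthogonality,
\[ F^\sharp(x)=\E_h F(xh)\overline{F(h)} \]
is a nonzero linear combination of $\phi$ and $\phi'$. Modulo the center, its support has at most $|Y(F)|^2$ elements.

Let $\nu(x)$ be the least codimension of an eigenspace of $x$ on $U\otimes\bar\F_r$. Choose $x$ in the support of $F^\sharp$ with $s=\nu(x)$ maximal. If $s>d/1000$, then $|x^T|\ge|T|^c$ (see \cite[\S6]{LT}), and \eqref{eq:big} follows. We suppose that $s\le d/1000$ and derive a contradiction.

On $U$, write $x=\lambda+x'$ with $\lambda\in\F_r$ and $\rk x'=s$. Choose a subspace $U_0\subset\ker x'$ of dimension $s+1$, a complement $U_1$ to $\ker x'$, and functionals $v_1,\dots,v_s$ which separate the points of $x'U$. Let $S\subset\tilde T$ be the subgroup fixing $U_0+U_1$ pointwise and fixing each $v_i\circ x$. Then
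\[ |\tilde T:S|\le r^{d(3s+1)}\le|T|^{0.01}. \]

Suppose $h\in xS$ and $F^\sharp(h)\ne0$. Write $h=\lambda'+h'$ with $\rk h'\le s$. Since $\ker h'$ meets $U_0$ nontrivially, $\lambda'=\lambda$. Since $h'=x'$ on $U_1$, we have $h'U=x'U$. Since $v_i\circ h'=v_i\circ x'$ for all $i$, we conclude that $h'=x'$.

Thus the support of $F^\sharp$ meets $xS$ exactly in $xZ_0$, where $Z_0$ is the kernel of $\tilde T$ on $U$. It follows that $\sum_{h\in S}F^\sharp(xh)\eta(h)^{-1}\ne0$ for every irreducible representation $\eta$ of $S$ on which $Z_0$ acts as it does for $\phi$. So every such $\eta$ occurs in $\phi|_S$ or $\phi'|_S$.

Let $\xi$ range over the irreducible characters of $\tilde T$ with the central character of $\phi$. Each shares a constituent on $S$ with $\phi$ or $\phi'$, so its degree is within a factor $|\tilde T:S|$ of one of their degrees. Hence the set $\Sigma$ of numbers $\log\xi(1)/\log|T|$ lies in two intervals of length $0.02$. This contradicts the following three facts.

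First, $\max\Sigma\ge0.4$, since $\sum\xi(1)^2=|T|$ and there are at most $k(T)$ terms.

Second, consecutive elements of $\Sigma$ differ by at most $3/d$. To see this, let $\pi$ be the permutation character on the lines of $U$. It is real and faithful on $T$, and $\pi(1)\le r^d$. If $\xi'$ occurs in $\xi\pi$, then $\xi$ occurs in $\xi'\pi$, so their degrees are within a factor $r^d$. By the Burnside--Brauer theorem, such steps connect all the $\xi$.

Third, $\min\Sigma\le0.3$. It suffices to find a subgroup of index at most $|T|^{0.3}$ which meets the center trivially. If $Z_0=1$, take the stabilizer of a nonzero vector. Otherwise $\tilde T$ is a spin group and $r$ is odd. Take a totally singular subspace $W$ of dimension $\lfloor d/2\rfloor-2$, and let $R$ be the unipotent radical of its stabilizer. The subgroup $R\rtimes\SL(W)$ of $\Omega(U)$ has index $|T|^{1/4+o(1)}$ and does not contain $-1$. It lifts to $\tilde T$, because $|R|$ is odd and $\SL(W)$ is perfect with trivial Schur multiplier.
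\end{proof}

\subsection{Comparing characters}
We return to the random element $g$ of Section \ref{sec:random}. Proposition \ref{prop:simple} bounds $w_i$ for the nonabelian layers. To handle the symplectic ones, we show that $g$ tends to be far from the identity.

A \emph{length} is a class function $L\ge0$ on $G$ with $L(1)=0$, $L(x^{-1})=L(x)$ and $L(xx')\le L(x)+L(x')$.

\begin{lemma}\label{lem:length}
If $M_i$ is nonabelian and $L$ is a length vanishing on $N_{i-1}$, then $\E L(g)\ge c\max_{N_i}L$.
\end{lemma}

\begin{proof}
Work modulo $N_{i-1}$, write $M_i=T^s$, and condition on $gN_i$. Apply Lemma \ref{lem:count} with $\varepsilon$ equal to half the constant in Proposition \ref{prop:simple}. Call $x\in\Aut(T)$ \emph{large} if $|x^T|\ge|T|^{\varepsilon'}$. If $Y$ is a support $Y(F)$ or a full coset, then $|Y|\ge2$, and at most $|Y|^{1/2}$ of its elements are not large. So at least a quarter of them are large.

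For a set $I$ of coordinates, put $\Lambda(I)=\max_{T^I}L$. This is monotone and subadditive in $I$. Suppose $h$ fixes each coordinate in $I$ and induces a large automorphism on each. The conjugates under $T^I$ of the commutators $[h,z]$, with $z\in T^I$, have length at most $2L(h)$. They form a product of normal subsets of $T$, each of size at least $|T|^{\varepsilon'}$. By (S3),
\begin{equation}\label{eq:cover}
\Lambda(I)\le CL(h).
\end{equation}

The coordinates moved by $g$ split into three sets $I$ with $g(I)\cap I=\emptyset$. For each, apply \eqref{eq:cover} to $h=[g,z]$, where $z\in T^I$ has large coordinates. This gives $\Lambda(I)\le2CL(g)$.

Let $J$ be the set of fixed coordinates other than the distinguished one. The automorphisms that $g$ induces on them are independent, and each is large with probability at least $\frac14$. Let $I$ be the random set of those where it is large. Comparison with a uniformly random partition of $J$ into four parts gives $\Lambda(J)\le4\E\Lambda(I)\le4C\,\E L(g)$. The same bound holds for the distinguished coordinate, if it is fixed. Adding these five bounds proves the lemma.
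\end{proof}

\begin{lemma}\label{lem:rank}
There is $c>0$ with the following properties.
\begin{enumerate}
\item If $K$ is a proper normal subgroup of $G$, then $\Prob(g\notin K)\ge c$.
\item In any nontrivial transitive action of $G$, the expected proportion of points moved by $g$ is at least $c$.
\item If $W$ is a nontrivial irreducible $G$-module over an algebraically closed field, then $f(W)\le1-c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $G/K$ is simple. Apply Lemma \ref{lem:abelian}(1) if it is abelian. Otherwise apply Lemma \ref{lem:length} to the indicator function of $G\setminus K$.

(2) We may assume that the action is primitive, so its first layer is transitive and contains a derangement. If this layer is nonabelian, apply Lemma \ref{lem:length} to the proportion of points moved. Otherwise the action is affine. Every element outside its kernel then moves at least half of the points, and we use (1).

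(3) If $\dim W=1$, use (1). If $W$ is imprimitive, use (2), since $g$ fixes at most half the dimension of the sum of the blocks it moves. So let $W$ be primitive of dimension greater than $1$. Let $i$ be least such that the image $E$ of $N_i$ is not scalar. By primitivity, $Z(E)$ is scalar.

Suppose $M_i$ is abelian. Then each $x\ne1$ in $E$ is scalar, or is conjugate to $\zeta x$ for a scalar $\zeta\ne1$. So $\rk(x-1)\ge\frac12\dim W$. Taking commutators, we see that $\rk(g-1)\ge\frac14\dim W$ whenever $g$ does not centralize $E$. Now use (1).

Suppose $M_i$ is nonabelian. The function $L(x)=\min_\lambda\rk(x-\lambda)/\dim W$ is a length vanishing on $N_{i-1}$. If $L<\frac14$ on $E$, then the minimizing $\lambda$ is a homomorphism on $E$. Every element of the derived group $E'\ne1$ would then fix more than $\frac34$ of the dimension of $W$, contrary to (S4). So $\max_{N_i}L\ge\frac14$, and Lemma \ref{lem:length} applies.
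\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:power}]
After extension of scalars, a symplectic layer is a direct sum of nontrivial irreducible modules. So $w_i\ge n_i^{-2+c}$ for these layers, by \eqref{eq:w} and Lemma \ref{lem:rank}. Proposition \ref{prop:simple} gives the same bound for nonabelian layers, and it is trivial when $n_i=1$, except for the loss of a constant factor at the single level $j$. Now apply \eqref{eq:main}.
\end{proof}

\section{Groups of odd order}

In this section we prove Theorem \ref{thm:odd}. Groups of odd order are solvable by the Feit--Thompson theorem.

\subsection{The lower bound}
Let $|G|$ be odd. Then $w_j\ge\frac23$. By \eqref{eq:main} and \eqref{eq:w}, it suffices to show that $f(W)\le\frac{43}{75}$ for every nontrivial irreducible module $W$ over an algebraically closed field.

\begin{lemma}\label{lem:25}
Let $\ell$ be an odd prime, and let $H\subset\Sp(M)$ be an irreducible group of odd order over $\F_\ell$. Then $|M:C_M(h)|\ge25$ for all $h\ne1$ in $H$.
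\end{lemma}

\begin{proof}
We may assume that $h$ has prime order. If this order is not $\ell$, then $[M,h]$ is nondegenerate. So its order is an odd square, and is not $9$ since $|\Sp(2,3)|=24$. If $h$ has order $\ell$, then it has a Jordan block of size $\ell$, by Theorem B of \cite{HH}. Blocks of odd size occur in pairs in a symplectic group, so $|M:C_M(h)|\ge\ell^{2(\ell-1)}\ge81$.
\end{proof}

We claim that in any nontrivial transitive action, the expected proportion of points fixed by $g$ is at most $\frac9{25}$. We may assume that the action is primitive, so that its first layer $M_i$ acts regularly.

If $M_i$ is central, the action has prime order, and Lemma \ref{lem:abelian}(1) gives the bound $\frac13$. If $M_i$ is not central and $n_i=1$, then $g$ is uniform on a coset of $M_i$, and the expected proportion is $1/|M_i|\le\frac13$. If $M_i$ is symplectic, then $g$ centralizes it with probability at most $\frac13$, and $g$ fixes at most $|C_{M_i}(g)|$ points. Lemma \ref{lem:25} then gives the bound $\frac13+\frac23\cdot\frac1{25}=\frac9{25}$. This proves the claim.

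Suppose $W$ is imprimitive. The nontrivial cycles of $g$ on the blocks have length at least $3$, so
\[ f(W)\le\frac9{25}+\frac13\cdot\frac{16}{25}=\frac{43}{75}. \]
If $W$ is primitive, then its first layer acts by scalars, and $f(W)\le\frac12$ by Lemma \ref{lem:abelian}(2). This proves the lower bound.

\subsection{The construction}
Let $H$ have odd order, and let $\eta\ne1$ be an irreducible complex representation of $H$. Let $\ell$ be an odd prime congruent to $-1$ modulo the exponent of $H$. The reduction of $\eta$ is defined over $\F_{\ell^2}$ and its Frobenius twist is its dual, so it preserves a Hermitian form. As $\eta$ is not self-dual, the reduction remains irreducible as an $\F_\ell H$-module. We obtain an irreducible symplectic $\F_\ell H$-module $V(\eta,\ell)$ of order $\ell^{2\dim\eta}$. We use this three times.

\begin{enumerate}
\item Let $H_0=\langle t\rangle\simeq C_3$, and let $\eta_1\ne1$ be linear. Put $V_1=V(\eta_1,5)$ and $H_1=V_1\rtimes H_0$.
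\item Let $\eta_2$ be an irreducible representation of $H_1$ of degree $3$. Put $V_2=V(\eta_2,29)$ and $H_2=V_2\rtimes H_1$.
\item The element $t$ fixes a nontrivial character of $V_2$, whose stabilizer in $H_1$ is the maximal subgroup $H_0$. Extend this character trivially on $H_0$ and induce it, to get an irreducible representation $\eta_3$ of $H_2$ of degree $25$. Put $V_3=V(\eta_3,\ell)$, for a large prime $\ell\equiv-1\pmod{435}$.
\end{enumerate}
On $H_0$, the representation $\eta_3$ is the permutation representation on $V_1$, which has $9$ orbits. So $|V_3|=\ell^{50}$ and $|C_{V_3}(t)|=\ell^{18}$.

Replace each $V_s$ by its Heisenberg group to form
\[ \Gamma=E(V_3)\rtimes\bigl(E(V_2)\rtimes(E(V_1)\rtimes H_0)\bigr)=Q\rtimes H_0 . \]
Let $\psi$ be the product of the three Weil characters, viewed as characters of $\Gamma$. It has degree $5\cdot29^3\ell^{25}$, and it is irreducible on $Q$ by Gallagher's theorem.

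Let $Z$ be the product of the centers of the $E(V_s)$. Since $\psi(1)^2=|Q:Z|$, the character $\psi$ vanishes on $Q\setminus Z$. By coprimeness, $|\psi(t)|^2=\prod|C_{V_s}(t)|=|C_{Q/Z}(t)|$. So the conjugates of $Zt$ account for the whole mean square of $\psi$ on $Qt$, and likewise for $t^{-1}$. The support of $\psi$ therefore has density at most $\ell^{-50}$ in $Q$, and at most $\ell^{-18}$ in each of the other two cosets.

We now force the trivial coset to occur about a third of the time, by using all characters of an elementary abelian group at once. A similar device appears in an example in \cite{IKMM}. Let $K=C_3^k$, and let $\lambda_1,\dots,\lambda_b$ represent the nontrivial homomorphisms $K\to H_0$ up to inversion, so that $b=(3^k-1)/2$. These embed $G=Q^b\rtimes K$ in $\Gamma^b$. Let $\chi$ be the restriction of $\psi^{\otimes b}$ to $G$. It is irreducible of degree $n=(5\cdot29^3\ell^{25})^b$. Every element of $K$ lies in at least $(b-1)/3$ of the kernels $\ker\lambda_i$. Hence
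\begin{equation}\label{eq:sparse}
\alpha(\chi)\le\ell^{-50(b-1)/3-18(2b+1)/3}=\ell^{-(86b-32)/3}.
\end{equation}

\begin{lemma}
The character $\chi$ is primitive.
\end{lemma}

\begin{proof}
By Berger's theorem \cite[Thm.~11.33]{Is}, an irreducible character of a solvable group is primitive if it is homogeneous on every normal subgroup. As $Z^b$ is central, it suffices to consider normal subgroups containing it.

The chief factors of $G/Z^b$ are central factors of order $3$, together with $b$ copies of each $V_s$. These $3b$ modules are self-dual. They are pairwise nonisomorphic, since they have different kernels. By construction, $\chi$ is homogeneous along the chief series that adjoins, one at a time, the copies of $V_3$, then those of $V_2$, then those of $V_1$, and then the factors of $K$.

Any other chief series is reached by repeatedly replacing a segment $A<B<D$ by $A<B'<D$, where $D/A=B/A\times B'/A$. Suppose $\chi$ is homogeneous on $A$ and $D$. As in Section \ref{sec:factor}, we get an irreducible projective representation $P$ of $D/A$ with a $G$-invariant commutator pairing. This pairing is trivial between $B/A$ and $B'/A$. Indeed, either these modules are not dual to one another, or $D/A$ is a $3$-group, in which case $P$ has degree $1$ because $3\nmid n$. So $P(B/A)$ commutes with $P(B'/A)$. Hence $P$ is homogeneous on $B'/A$, and $\chi$ is homogeneous on $B'$.
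\end{proof}

On the odd order group $G\times C_3$, twist $\chi$ by two different characters of $C_3$. This gives distinct primitive characters of degree $n$ with $\delta=\frac23\alpha(\chi)$. By \eqref{eq:sparse}, this is at most $n^{-86/75+\varepsilon}$ once $k$ and $\ell$ are large. This completes the proof of Theorem \ref{thm:odd}.

\end{document}
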